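\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\mass}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Horowitz-Myers inequality for arbitrary topology]{Capillary slicing and the Horowitz-Myers inequality for arbitrary topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be an orientable manifold of dimension $n \in \{4,5\}$ which is asymptotically locally hyperbolic, has a flat torus at infinity, and has scalar curvature at least $-n(n-1)$. We prove the sharp Horowitz-Myers inequality with no further assumption on the topology of $M$, provided that $n-3$ of the periods of the torus are at least twice as long as the shortest one. In particular, $M$ may be simply connected and non-spin. The proof is a dimension descent by capillary hypersurfaces whose contact angle rotates with their position at infinity.
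\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to prove the following positive energy theorem.

\begin{theorem}
\label{main}
Let $n \in \{4,5\}$, and let $\Gamma \subset \mathbb{R}^{n-1}$ be a lattice with basis $b_1,\hdots,b_{n-1}$. Let $\sigma$ be the length of the shortest non-zero vector in $\mathbb{Z}b_1+\mathbb{Z}b_2$. For $j \geq 3$, let $L_j$ be the distance of $b_j$ from the span of $b_1,\hdots,b_{j-1}$. Assume that
\begin{equation}
\label{ratio}
L_j \geq 2\sigma \quad \text{for } 3 \leq j \leq n-1.
\end{equation}
Let $\gamma$ be the flat metric on $T=\mathbb{R}^{n-1}/\Gamma$, let $Q$ be a smooth symmetric $(0,2)$-tensor on $T$, and put $\bar g = r^{-2} \, dr^2 + r^2 \gamma$. Suppose that $(M,g)$ is a complete, connected, orientable manifold of dimension $n$ such that:
\begin{itemize}
\item The complement of a compact subset of $M$ is diffeomorphic to $(r_0,\infty) \times T$, and $|\bar D^j(g-\bar g-r^{2-n} Q)|_{\bar g} = o(r^{-n})$ for $j=0,1,2$.
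\item The scalar curvature of $g$ is at least $-n(n-1)$.
\end{itemize}
Then
\begin{equation}
\label{HM}
\int_T \Big( n \tr_\gamma Q + \Big( \frac{4\pi}{n\sigma} \Big)^n \Big) \, d\mathrm{vol}_\gamma \geq 0.
\end{equation}
\end{theorem}

Under assumption (\ref{ratio}), $\sigma$ is the systole of $T$. For a product of circles of lengths $\ell_1 \leq \hdots \leq \ell_{n-1}$, we have $\sigma=\ell_1$, and the assumption reads $\ell_3 \geq 2\ell_1$. Equality holds in (\ref{HM}) for the Horowitz-Myers metric in which the shortest circle is contractible. Theorem \ref{main} is a special case of an estimate which holds for every lattice.

\begin{theorem}
\label{general}
Suppose that all the assumptions of Theorem \ref{main} hold, except possibly (\ref{ratio}). Then (\ref{HM}) holds with $\sigma$ replaced by $\min \{\sigma,\frac12 L_3,\hdots,\frac12 L_{n-1}\}$.
\end{theorem}

The inequality (\ref{HM}) was conjectured by Horowitz and Myers \cite{HM}; see also \cite{Woolgar} and \cite{BCHMN}. Brendle and Hung \cite{BH1}, \cite{BH2} proved it for $3 \leq n \leq 7$, assuming that a projection of $T$ onto $T^{n-2}$ extends to a map from $M$ to $T^{n-2}$. Their assumption implies that the loops in $T$ which bound in $M$ span a subgroup of rank one. For $n=3$ it is automatic. For $n \geq 4$ it is not, and the conjecture allows manifolds in which several independent circles shrink in different places. If $M$ is simply connected, no cross-section of $T$ bounds a hypersurface in $M$, and minimal slicing cannot begin.

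Related positive energy theorems, under other hypotheses on the topology or the spin structure, can be found in \cite{CW} and \cite{GT}. The total mean curvature of fill-ins of tori is studied in \cite{Wang} for solid tori, in \cite{Baer} for spin manifolds, and in \cite{FHH} for general manifolds, with a constant which is not sharp.

Theorem \ref{main} does not settle the conjecture in full. The factor $2$ in (\ref{ratio}) is a loss of the method; the conjecture predicts the factor $1$ for product tori. The restriction $n \leq 5$ enters only through the regularity of minimizing capillary hypersurfaces (Theorem \ref{regularity}). If that theorem holds up to dimension $7$, then the proof applies verbatim for $n=6,7$. See \cite{FTW} for the expected regularity theory.

We now describe the proof. As in \cite{SY}, \cite{GL}, and \cite{BH1}, we replace the directions of the torus, one at a time, by warped circles. Let $x$ be a coordinate at infinity with period $L$. Two minimal cuts produce a region which resembles a quadrant and lies over a quarter of the period. In this region we consider capillary hypersurfaces which end on $\{x=s\}$ at infinity, and whose contact angle with the walls turns at the rate $\lambda \approx 2\pi/L$ as $s$ varies. For a suitable $s$, the second variation with respect to the hypersurface and $s$ together gives an inequality with a linear boundary term. From it we construct a warping function $v$ for which the new slice keeps its mass, and its inner boundary has mean curvature at least $-2\lambda/v$. This is the mean curvature needed to cap off a circle of length $L/2$. At the end of the descent, either the inner boundary is absent and the two-dimensional inequality of \cite{BH1} applies, or an ODE comparison gives the bound for a circle of length $L/2$.

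The use of capillary hypersurfaces, and of a sphere-valued map which records dihedral angles, is due to Gromov \cite{Gromov} and Li \cite{Li}; see \cite{WWXZ} for recent developments. Choosing the position of a slice by minimization goes back to Schoen and Yau, and appears in \cite{EHLS} and \cite{BH2}. Cutting a filling along minimal hypersurfaces and comparing the pieces is reminiscent of \cite{CMW}. The new ingredients are the coupling of the contact angle to the position, and the resulting boundary condition for $v$.

\section{Datasets}

Let $X$ be a manifold of dimension $m=n-k$ with a metric $g_X$ and positive functions $v_1,\hdots,v_k$. We consider the metric
\[g = g_X + v_1^2 \, d\tau_1^2 + \hdots + v_k^2 \, d\tau_k^2\]
on $X \times (\mathbb{R}/\mathbb{Z})^k$. Subsets of $X$ and functions on $X$ are identified with their invariant lifts. Unless stated otherwise, areas, curvatures, and differential operators refer to $g$. Thus the area of a hypersurface in $X$ is its ordinary area for the metric $(v_1 \cdots v_k)^{2/(m-1)} g_X$. We write $R$ for the scalar curvature, $\eta$ for the outward normal of a boundary, and $H = \Div \eta$ for its mean curvature.

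Let $\Sigma$ be a minimal hypersurface in $X$ with unit normal $\nu$, second fundamental form $h$, and Jacobi operator $\mathcal{L} = \Delta_\Sigma + |h|^2+\Ric(\nu,\nu)$. For a positive function $v$ on $\Sigma$, the scalar curvature and the boundary mean curvature of $g|_\Sigma + v^2 \, d\tau_{k+1}^2$ are
\begin{equation}
\label{warping}
\hat R = R + |h|^2 - 2 v^{-1} \mathcal{L} v, \qquad \hat H = H_{\partial \Sigma} + v^{-1} \partial_\eta v.
\end{equation}
If $\Sigma$ is a compact stable free boundary hypersurface and $v$ is the first eigenfunction of the stability operator, then $\hat R \geq R$ and $\hat H = H_{\partial X}$ (see \cite{BH1}, Section 4).

Given $\kappa>0$, we put $\mu = \kappa \max_i v_i^{-1}$, with $\mu=0$ if $k=0$.

\begin{definition}
Let $\Gamma$ be a lattice in $\mathbb{R}^{m-1}$, and let $\gamma$ be the standard flat metric on $\mathbb{R}^{m-1}/\Gamma \times (\mathbb{R}/\mathbb{Z})^k$. A $(k,\Gamma,\kappa)$-dataset is a complete, connected, orientable manifold $X$ as above, with compact and possibly empty boundary, which has the following properties.
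\begin{itemize}
\item[(D1)] $R > -n(n-1)$.
\item[(D2)] $H > -\mu$ on $\partial X$.
\item[(D3)] Outside a compact set, $X = (0,z_*) \times \mathbb{R}^{m-1}/\Gamma$ and $g = z^{-2}(u^2 \, dz^2 + \gamma)$. The function $z^{-n}(u-1)$ is bounded, and so are its derivatives of all orders with respect to $z \partial_z$ and the torus variables. Moreover, it converges smoothly as $z \to 0$.
\end{itemize}
The level sets of $z$ have mean curvature $(n-1)/u = n-1+z^n \alpha + o(z^n)$ for a smooth function $\alpha$ on the torus. We denote by $\mass$ the mean value of $\alpha$.
\end{definition}

With this sign convention, large values of $\mass$ correspond to very negative energy. Theorem \ref{general} will follow from two propositions.

\begin{proposition}
\label{base}
Let $X$ be a $(k,\Gamma,\kappa)$-dataset with $m=3$, and let $\sigma$ be the length of the shortest non-zero vector in $\Gamma$. Then
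\[2\mass \leq \max \Big\{ \frac{4\pi}{n\sigma},\frac{2\kappa}{n} \Big\}^n.\]
\end{proposition}

\begin{proposition}
\label{descent}
Let $X$ be a $(k,\Gamma,\kappa)$-dataset with $4 \leq m \leq 5$. Let $\Gamma'$ be the intersection of $\Gamma$ with a rational hyperplane, and let $L$ be the distance between consecutive lattice translates of this hyperplane. If $\kappa > 4\pi/L$, then there exist $(k+1,\Gamma',\kappa)$-datasets for which the number $\mass$ is at least that of $X$, up to an arbitrarily small error.
\end{proposition}

We produce datasets by attaching a quasi-spherical end, following Bartnik \cite{Bartnik}, Shi and Tam \cite{ST}, and Wang and Yau \cite{WY}; compare also \cite{Wang}.

\begin{lemma}
\label{completion}
Let $X_\ep$, $\ep \to 0$, be a family of compact, connected, orientable manifolds satisfying (D1). Suppose that $\partial X_\ep$ is the disjoint union of a copy $B$ of $\mathbb{R}^{m-1}/\Gamma$ and a part on which (D2) holds. Suppose that $g$ induces the metric $\ep^{-2} \gamma_\ep$ on $B$, where
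\[|D^j(\gamma_\ep - \gamma - \ep^n Q)|_\gamma = o(\ep^{n-j}), \quad j=0,1,2,\]
for a fixed smooth tensor $Q$. Finally, suppose that $\sup_B |H-(n-1)| \to 0$, and that the mean value of $\ep^{-n}(H-(n-1))$ over $B$ is at least $\mass_0-o(1)$. Then there exist $(k,\Gamma,\kappa)$-datasets with $\mass \geq \mass_0-o(1)$.
\end{lemma}

\textbf{Proof.}
For $t \geq 0$, put $z = \ep e^{-t}$ and $g_t = z^{-2}(\gamma + \zeta(t)(\gamma_\ep-\gamma))$, where $\zeta=1$ near $0$ and $\zeta=0$ on $[1,\infty)$. Let $h_0 = \frac12 \partial_t g_t$ and $H_0 = \tr h_0$. For $t \leq 1$ we have
\[|H_0-(n-1)| + |\partial_t H_0| = O(\ep^n), \quad |h_0|^2 = \tfrac{H_0^2}{n-1} + O(\ep^{2n}), \quad R_{g_t} = o(\ep^n).\]
For $t \geq 1$ these error terms vanish. In the metric $u^2 dt^2+g_t$, the level sets of $t$ have mean curvature $H=H_0/u$. This metric has scalar curvature $-n(n-1)+z^{n+2}$ if and only if
\begin{equation}
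\label{quasi}
\partial_t H = -\Delta_{g_t} u + \frac{u}{2} \Big( R_{g_t} + n(n-1) - z^{n+2} - \Big( 1+\frac{|h_0|^2}{H_0^2} \Big) H^2 \Big).
\end{equation}
This is a parabolic equation for $u$. Its zeroth order part is $\partial_t u = \frac n2 (u-u^3)$, up to terms of size $O(\ep^n) 1_{\{t \leq 1\}} + O(z^{n+2})$. We solve it with the initial condition $H = H_B - \ep^{n+1}$. By the maximum principle, $|u-1| \leq o(1) \, e^{-nt}$, so the solution exists for all $t$.

For $t \geq 1$ we use the time variable $\int z^2 dt$, which ranges over a bounded interval. In this variable, $z^{-n}(u-1)$ is a bounded solution of a uniformly parabolic equation on the fixed flat torus, with bounded lower order terms. Parabolic estimates give (D3).

Let $y = H-(n-1)$. Equation (\ref{quasi}) can be written as
\[\partial_t y = -\Delta_{g_t} u - ny + \frac{n y^2}{2H} + o(\ep^n) 1_{\{t \leq 1\}} + O(z^{n+2}).\]
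Hence the mean value $\bar y$ of $y$ with respect to $g_t$ satisfies
\[\frac{d}{dt} (z^{-n} \bar y) \geq -o(1) \, 1_{\{t \leq 1\}} - Cz^2.\]
It follows that $\mass \geq \mass_0-o(1)$.

We now attach this end to $X_\ep$. The induced metrics agree along $B$, and the mean curvature on the inner side is strictly larger. By Theorem 5 of \cite{BMN}, the metric can be smoothed near $B$, with an arbitrarily small loss in the lower bound for the scalar curvature. So (D1) is preserved. The smoothing is given by an explicit formula which commutes with translations and reflections in each $\tau_i$, and it therefore preserves the form of the metric. This proves Lemma \ref{completion}. \\

\section{Proof of Proposition \ref{base}}

We may assume that $\mass>0$. As in Section 7 of \cite{BH1}, we first make the boundary mean curvature nearly constant. Choose $\phi$ with $\Delta_\gamma \phi = \mass-\alpha$, and cut off the end of $X$ along the surface $\log z = \log \ep + \ep^{n-2} \phi$. This gives a compact three-manifold $Y$. On its outer boundary, we have
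\begin{equation}
\label{outer}
H = n-1+(\mass+o(1)) \, \ep^n, \qquad v_i = (1+o(1)) \, \ep^{-1}.
\end{equation}
Every homologically non-trivial curve in the outer boundary has length at least $(1-o(1)) \, \sigma/\ep$.

The image of $H^1(Y;\mathbb{Q})$ in $H^1(\partial Y;\mathbb{Q})$ is Lagrangian. So it is not contained in the summand $H^1(\partial X;\mathbb{Q})$, and some integral class on $Y$ restricts non-trivially to the outer torus. We minimize area in the dual class in $H_2(Y,\partial Y;\mathbb{Z})$. Locally, the minimizer decomposes into boundaries of sets which minimize relative perimeter. It is therefore a smooth free boundary surface, and no convexity of $\partial Y$ is needed for this (see \cite{Grueter} and Theorem \ref{regularity}). One of its components $S$ has a boundary curve which is homologically non-trivial in the outer torus. Let $v_{n-2}$ be the first eigenfunction of the stability operator of $S$. By (\ref{warping}), the resulting metric over $S$ has $R>-n(n-1)$ and the same boundary mean curvature as $Y$.

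\textit{Case 1: $S$ is disjoint from $\partial X$.} Put $\psi = \sum_{i=1}^{n-2} \log v_i$, and let $K$ be the Gaussian curvature of $S$. With derivatives taken on the surface $S$, we have
\[R = 2K-2\Delta \psi - |\nabla \psi|^2 - \sum_{i=1}^{n-2} |\nabla \log v_i|^2 \leq 2K-2\Delta \psi - \frac{n-1}{n-2} |\nabla \psi|^2.\]
Moreover, $H$ is the sum of $\partial_\eta \psi$ and the geodesic curvature. Under these conditions, Theorem 1.1 of \cite{BH1} states that $\inf (H-(n-1)) \leq 0$ if $\partial S$ is disconnected, and that
\[2 \, |\partial S|^n \inf_{\partial S} (H-(n-1)) < \Big( \frac{4\pi}{n} \Big)^n\]
if $\partial S$ is connected, where $|\partial S|$ is the length. In view of (\ref{outer}), this gives $2\mass \leq (\frac{4\pi}{n\sigma})^n+o(1)$.

\textit{Case 2: $S$ meets $\partial X$.} Among the curves in $S$ which join $\partial X$ to the outer boundary, we choose one of least weighted length. Applying (\ref{warping}) once more, we obtain a metric $ds^2+\sum_{i=1}^{n-1} v_i^2 \, d\tau_i^2$ over an interval $[0,l]$. The function $H = \sum_i v_i'/v_i$ satisfies
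\begin{equation}
\label{riccati}
-2H'-H^2-\sum_{i=1}^{n-1} (v_i'/v_i)^2 > -n(n-1).
\end{equation}
At $s=l$ we have (\ref{outer}). By (D2), there is an index $j \leq k$ with $H(0) < \kappa/v_j(0)$.

For $t \in (0,1)$, put $\xi = \frac{n}{2t} (1-t^2)^{1/n}$ and $p = \frac{n}{2t}(1-t^2)$. The formula $F(\xi) = (n-1)t+p$ defines a function $F$ on $(0,\infty)$. Direct computation gives
\[F(\xi) \geq \xi, \qquad \xi F'(\xi) = p, \qquad F(\xi) = n-1+\tfrac12 \big( \tfrac{2\xi}{n} \big)^n + o(\xi^n) \text{ as } \xi \to 0.\]
We claim that $H < F(\kappa/v_j)$ on $[0,l]$. This is true at $s=0$. At a first point of equality, put $b = v_j'/v_j$. Then $H = (n-1)t+p$, and (\ref{riccati}) implies
\begin{align*}
(H-F(\kappa/v_j))' &< \frac12 \Big( n(n-1)-H^2-b^2-\frac{(H-b)^2}{n-2} \Big) + pb \\
&= -\frac{n-1}{2(n-2)} \, (b-t-p)^2 \leq 0.
\end{align*}
This is impossible, and the claim follows. At $s=l$, it gives $2\mass \leq (\frac{2\kappa}{n})^n+o(1)$.

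Letting $\ep \to 0$ proves Proposition \ref{base}.

\section{Capillary hypersurfaces near infinity}

In this section and the next two, we fix a dataset as in Proposition \ref{descent}. Let $x \in \mathbb{R}/L\mathbb{Z}$ be the coordinate orthogonal to the given hyperplane. The level sets of $x$ are copies of $T' = \mathbb{R}^{m-2}/\Gamma' \times (\mathbb{R}/\mathbb{Z})^k$, whose volume we denote by $V$. We extend $z$ to a smooth function on $X$ which is at least $z_*$ outside the end. We put $X_\ep = \{z \geq \ep\}$ and $B = \{z=\ep\}$. Constants called $C$, $K$, $z_1$, $z_2$, and so on do not depend on $\ep$, and $\ep$ is small compared with all of them.

We use the following regularity theorem. Chodosh, Edelen, and Li \cite{CEL}, building on \cite{DPM}, reduce it to the classification of minimizing capillary cones with an isolated singularity, and they classify these cones up to ambient dimension $4$. Ambient dimension $5$ is treated by Wang and Zhang \cite{WZ}.

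\begin{theorem}[\cite{CEL}, \cite{DPM}, \cite{WZ}]
\label{regularity}
Let $Z$ be a Riemannian manifold of dimension at most $5$ with smooth boundary $W$, and let $\omega: W \to (-1,1)$ be smooth. Suppose that $E \subset Z$ locally minimizes
\begin{equation}
\label{capillary}
P(E) - \int_{W \cap \partial E} \omega,
\end{equation}
where $P$ denotes the perimeter in the interior of $Z$. Then the closure of $\partial E \setminus W$ is a smooth embedded minimal hypersurface with boundary in $W$. The contact angle $\theta$, measured inside $E$, satisfies $\cos \theta = \omega$.
\end{theorem}

Consider a graph $x=f$, where $f$ is a function of $z$ and a point of $T'$. In this section, $\nabla$ and $\Delta_0$ denote Euclidean derivatives in these variables. If $|\nabla f| \leq 1$, then the mean curvature in the direction of increasing $x$ is
\begin{equation}
\label{graph}
(n-1) f_z - z \Delta_0 f + \mathcal{R}.
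\end{equation}
Here $\mathcal{R}$ is a smooth function of the base point and of $(f,\nabla f,z\nabla^2 f)$. Writing $\Lambda = |\nabla f|+z|\nabla^2 f|$, we deduce from (D3) that $\mathcal{R}$ and its derivative with respect to $f$ are bounded by $Cz^{n+1}+C(z^n+|\nabla f|^2) \Lambda$. Its derivatives with respect to $\nabla f$ and $z\nabla^2 f$ are bounded by $C(z^n+|\nabla f| \Lambda)$. Our barriers are built from the function
\[\beta(z) = z^n-z^{n+1} - (\ep^n-\ep^{n+1}),\]
which satisfies $(n-1) \beta' - z \beta'' = (n+1) z^n$.

\begin{definition}
A function $f$ on $[\ep,z_1] \times T'$ is a $(z_1,K)$-end at $s$ if its graph is minimal, $f(\ep,\cdot)=s$, and $|\nabla^j(f-s)| \leq K z^{n-j}$ for $0 \leq j \leq 4$. Its flux is
\[c(f) = -\ep^{1-n} \int_{T'} \frac{f_z}{\sqrt{u^2+f_z^2}} \Big|_{z=\ep}.\]
\end{definition}

The flux is the derivative of area when the boundary of the graph is translated in the direction $\partial_x$.

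Let $e_1,e_2,e_3$ be the standard basis of $\mathbb{R}^3$, and let $S^2_+$ be the closed positive octant of the unit sphere.

\begin{definition}
A container over $[s_0,s_1]$ with constants $(z_1,K)$ is a compact domain $\Omega \subset X_\ep$ with the following structure.
\begin{itemize}
\item[(C1)] The boundary of $\Omega$ consists of $\Omega \cap B$ and a smooth hypersurface $W$, which may contain parts of $\partial X$. Moreover, $\Omega \cap \{z \leq z_1\} = \{f_0 \leq x \leq f_1\}$, where $f_i$ is a $(z_1,K)$-end at $s_i$.
\item[(C2)] $\Omega$ carries its own data $(g_X,v_1,\hdots,v_k)$. They satisfy (D1), and agree with those of $X$ on $\{z \leq z_1\}$.
\item[(C3)] There is a smooth map $N=(N_1,N_2,N_3): W \to S^2_+$ such that, at each point of $W$, either $H \geq |dN|$, or $H>-\mu$ and $N=e_3$ in a neighborhood of the point. Here $|dN|$ is the operator norm.
\end{itemize}
A container is a quadrant if $N=e_1$ on the graph of $f_0$ and $N=e_2$ on the graph of $f_1$.
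\end{definition}

We say that $E \subset \Omega$ has position $s$ if its trace on $B$ is $\{s_0 < x < s\}$.

\begin{lemma}
\label{shape}
Given $z_1$, $K$, and $t>0$, there exist $z_2$ and $K_2$ with the following property. Let $\Omega$ be a container with constants $(z_1,K)$, and let $s \in [s_0+t,s_1-t]$. Let $\omega: W \to (-1,1)$ be smooth, with $\omega \geq 0$ on the graph of $f_0$ and $\omega \leq 0$ on the graph of $f_1$. Then (\ref{capillary}) has a minimizer $E$ among the sets with position $s$. For every minimizer, $E \cap \{z \leq z_2\} = \{f_0 \leq x \leq f\}$, where $f$ is a $(z_2,K_2)$-end at $s$.

The analogous statement, with two ends, holds in $X_\ep$ for $\omega=0$ and sets whose trace on $B$ is a slab of width between $t$ and $L-t$.
\end{lemma}

\textbf{Proof.}
We relax the boundary condition in the usual way, by charging the area of the part of $B$ where it fails. A minimizer $E$ then exists, since $|\omega|<1$.

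We use the following comparison. Let $D \subset \Omega$ be a region whose trace on $B$ lies in $\{s_0<x<s\}$. Suppose that $D$ carries a unit vector field $Y$ which is the outward normal along $\partial D$ in the interior of $\Omega$, and which satisfies
\begin{equation}
\label{calibration}
\Div Y<0 \text{ in } D, \qquad \langle Y,\eta \rangle + \omega \geq 0 \text{ on } W \cap \partial D.
\end{equation}
Integrating $\Div Y$ over $D \setminus E$ shows that $E \cup D$ has smaller energy than $E$, unless $D \subset E$. The same comparison applies to the complement of $E$, with $\omega$ replaced by $-\omega$.

Let $\varrho = ((x-x_0)^2+z^2)^{1/2}$ and $Y = \nabla^g \varrho/|\nabla^g \varrho|$. Then $\Div Y = -(n-2) z/\varrho + O(z^n)$. Fix a small number $\varrho_0 \leq \min\{t/4,z_1\}$. If $s_0+\varrho_0/2 \leq x_0 \leq s-\varrho_0$, then $D = \Omega \cap \{\varrho<\varrho_0\}$ satisfies (\ref{calibration}), because $Y$ points out of $\Omega$ along the graph of $f_0$. Hence, in the region $\{z \leq \varrho_0/2\}$, the set $E$ contains $\{x \leq s-z^2/\varrho_0\}$. Likewise, it is disjoint from $\{x \geq s+z^2/\varrho_0\}$.

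Choose $z_2$ small compared with $\varrho_0^2$, and define $K'$ by $K' \beta(2z_2) = 8z_2^2/\varrho_0$. Then $K'$ is large and $K'^2 z_2^{2n-3}$ is small. By (\ref{graph}), all translates in $x$ of the graph of $K' \beta$ have positive mean curvature on $\{z \leq 2z_2\}$, and those of $-K'\beta$ have negative mean curvature. The same comparison, or the maximum principle, now confines the minimizing hypersurface to $\{|x-s| \leq K' \beta(z)\}$ for $z \leq 2z_2$. In particular, the boundary condition is attained.

In the metric $g$, this region has width at most $CK' z^{n-1}$, which is small. Near $B$ it is a thin wedge with edge $\{x=s\}$. Interior and boundary regularity for minimizing boundaries (see \cite{Simon} and \cite{HS}) shows that the hypersurface is a single graph. Schauder estimates on balls of unit size give the bounds for $f$. The proof of the last statement is the same. This proves Lemma \ref{shape}. \\

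The constants in Lemma \ref{shape} degenerate as $t \to 0$. The next lemma gives a one-sided bound for the flux which does not.

\begin{lemma}
\label{lens}
Given $z_1$ and $K$, there exist $t_0>0$ and $C$ with the following property. In the situation of Lemma \ref{shape}, suppose that $s=s_0+t$ with $t \leq t_0$. Suppose that $\omega=\cos \tau$ on the graph of $f_0$, where $\tau>0$ is sufficiently small depending on $t$ and $\ep$. Then
\[c(f) \leq c(f_0)+Ct.\]
Moreover, there is a set $E_0$ with position $s$ such that $W \cap \partial E_0$ lies in the graph of $f_0$ and $P(E_0) \leq |W \cap \partial E_0|+Ct$.

Symmetrically, if $s=s_1-t$ and $\omega=-\cos \tau$ on the graph of $f_1$, then $c(f) \geq c(f_1)-Ct$, and the second assertion holds for complements.
\end{lemma}

\textbf{Proof.}
Put $\psi = 1-K' \beta$, with $K'$ so large that $\psi$ vanishes at a small value of $z$, less than $z_1$. Let $E_0 = \{f_0 \leq x \leq f_0+t\psi\}$. Each point of $E_0$ lies on a graph $x = f_0+t\psi-r$ with $0 \leq r \leq t$. We subtract the equation for $f_0$ from (\ref{graph}). If $tK' \leq 1$, the mean curvature at this point is
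\[-tK'(n+1) z^n + O(tz^{n+1}) + O(tK' z^{2n-1}) < 0.\]
Let $Y$ be the unit normal to these graphs. Since $\psi' \leq -K' \ep^{n-1}$, they cross the graph of $f_0$ at an angle which is bounded below in terms of $t$ and $\ep$. So (\ref{calibration}) holds for small $\tau$, and $E_0 \subset E$.

Thus $f \geq f_0+t\psi$ near $B$, with equality on $B$. This implies $f_z \geq (f_0)_z - Ct\ep^{n-1}$ on $B$, and hence $c(f) \leq c(f_0)+Ct$. Finally, $E_0 \cap B$ has area $tV\ep^{1-n}$, and $|\langle Y,\eta \rangle| \leq C \ep^{n-1}$ there. Integrating $\Div Y$ over $E_0$ gives the bound for $P(E_0)$. This proves Lemma \ref{lens}. \\

\section{Construction of a quadrant}

Fix a number $\mass'<\mass$. We define
\[\mathcal{M}(s) = \ep^{-n} \int_{\{x=s\}} (H_B-(n-1)) \, d\mathrm{vol}_\gamma.\]
This function is bounded independently of $\ep$, and its integral over one period tends to $LV\mass$. So there is a number $\delta>0$ such that $\int_0^L (\mathcal{M}-V\mass') \geq 4\delta$ for all small $\ep$.

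In a quadrant, we consider for $a \in (0,\frac\pi2)$ the functional
\begin{equation}
\label{energy}
\mathcal{E}_a(E) = P(E) + \cos a \int_{W \setminus \partial E} N_1 + \sin a \int_{W \cap \partial E} N_2.
\end{equation}
Up to a constant, this is (\ref{capillary}) with $\omega = N_1 \cos a - N_2 \sin a$, and Lemma \ref{shape} applies. It will be important that both integrals in (\ref{energy}) are nonnegative. For a minimizer $E$, we write $c(E)$ for the flux of its end.

\begin{proposition}
\label{quadrant}
For every small $\ep$, there exist a quadrant $\Omega$ over an interval $[s_0,s_1]$ and numbers $t>0$ and $\tau \in (0,\frac\pi4)$ with the following properties. The constants of $\Omega$ and a lower bound for $t$ are independent of $\ep$. The numbers $s_- = s_0+t$ and $s_+ = s_1-t$ satisfy $s_+-s_- > \pi/\kappa$. There are minimizers $E_-$ of $\mathcal{E}_\tau$ with position $s_-$ and $E_+$ of $\mathcal{E}_{\pi/2-\tau}$ with position $s_+$ such that
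\begin{equation}
\label{good}
c(E_+)-c(E_-) + \int_{s_-}^{s_+} (\mathcal{M}-V\mass') > \frac{\kappa}{2} (y_-+y_+),
\end{equation}
where $y_- = \int_{W \cap \partial E_-} N_2$ and $y_+ = \int_{W \setminus \partial E_+} N_1$.
\end{proposition}

\textbf{Proof.}
For a domain bounded near infinity by ends $f_0$ and $f_1$ at $s_0$ and $s_1$, we define the excess
\[\mathfrak{e} = c(f_1)-c(f_0)+\int_{s_0}^{s_1} (\mathcal{M}-V\mass').\]
The excess is additive when a domain is cut into two pieces.

\textit{Step 1: An initial quadrant.} Put $N=e_3$ on $\partial X$. We minimize perimeter in $X_\ep$ among sets with trace $\{0<x<L/2\}$. The minimizer or its complement has $\mathfrak{e} \geq 2\delta$. On this domain, we put $N=e_1$ on the new part of the boundary, which is minimal and meets $\partial X$ orthogonally. Rounding the corner by Lemma \ref{rounding} gives a container with $N_2=0$.

In this container we minimize perimeter among sets whose position is the midpoint of the interval. One of the two pieces has $\mathfrak{e} \geq \delta$. We put $N=e_2$ on its new face, which meets $W$ orthogonally, and round the corner again. After replacing $x$ by $-x$ if necessary, we obtain a quadrant over an interval of length $L/4$ with $\mathfrak{e} \geq \delta$.

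\textit{Step 2: A bounded quantity.} For a quadrant, we put $A = \int_W (N_1+N_2)$. Let $A_\ep = V \int_\ep^1 z^{1-n} \, dz$. The area of an end differs from $A_\ep$ by a constant independent of $\ep$. Comparison with coordinate slabs shows that the two minimizers in Step 1 have perimeter at most $2A_\ep+C$ and $A_\ep+C$. Only one of the two ends of the first minimizer belongs to the initial quadrant. Therefore the initial quadrant satisfies $A \leq 2A_\ep+C$.

Every quadrant constructed below lies over an interval whose length is between $L/8$ and $L/4$. By the last part of Lemma \ref{shape}, its wall $W$ has area at least $2A_\ep-C$ in the original metric. We choose all perturbations and roundings so small that this remains true for the perturbed data, and that $\{N_3>0\}$ has area at most $|\partial X|+1$. Since $N_1+N_2 \geq 1$ where $N_3=0$, all these quadrants satisfy $A \geq 2A_\ep-C$. The constant here does not depend on the constants of the quadrant.

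Put $\delta_1 = \delta/(4\kappa)$. It follows that there is an integer $J$, independent of $\ep$, such that $A$ cannot decrease $J$ times by $\delta_1/2$.

\textit{Step 3: Iteration.} Given a quadrant, we choose $t$ and then $\tau$ small, and let $E_-$ and $E_+$ be minimizers as in the statement. Let $C$ be a constant which bounds the sum of the errors in Lemma \ref{lens} and the integrals of $|\mathcal{M}-V\mass'|$ over $[s_0,s_-]$ and $[s_+,s_1]$ by $Ct$. We require that
\[Ct \leq \min \Big\{ \frac{\delta}{2(J+1)},\frac{\delta_1}{4} \Big\}, \qquad \frac L4 - 2(J+1) t > \max \Big\{ \frac\pi\kappa,\frac L8 \Big\}.\]
This is possible since $\kappa>4\pi/L$. The choice of $t$ depends only on the constants of the quadrant.

Suppose that $y_->\delta_1$. We replace $\Omega$ by the closure of $\Omega \setminus E_-$, and put $N=e_1$ on the new face. The exterior angle along the new corner is
\[\arccos(N_1 \cos \tau - N_2 \sin \tau) \geq \arccos N_1 = \dist(N,e_1).\]
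So Lemma \ref{rounding} gives a quadrant over $[s_-,s_1]$. By Lemma \ref{shape}, its constants depend only on those of $\Omega$. By Lemma \ref{lens}, the excess decreases by at most $Ct$, and
\[P(E_-) + \cos \tau \int_{W \setminus \partial E_-} N_1 \leq \mathcal{E}_\tau(E_-) \leq \mathcal{E}_\tau(E_0) \leq \int_W N_1 + Ct.\]
Before rounding, the new value of $A$ is therefore at most
\[A + Ct + (1-\cos \tau) A - y_-.\]
If $\tau$ and the rounding are small enough, then $A$ decreases by at least $\delta_1/2$. If instead $y_+>\delta_1$, we replace $\Omega$ by $E_+$ and put $N=e_2$ on the new face, with the same effect.

By Step 2, after fewer than $J$ replacements we reach a quadrant with $y_- \leq \delta_1$ and $y_+ \leq \delta_1$. Its constants, and the number $t$, are independent of $\ep$ because $J$ is. By Lemma \ref{lens}, the left hand side of (\ref{good}) is at least $\delta/2$. The right hand side is at most $\kappa \delta_1 = \delta/4$. This proves Proposition \ref{quadrant}. \\

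\section{Proof of Proposition \ref{descent}}

We work in the quadrant given by Proposition \ref{quadrant}. Let $a(s)$ be the affine function with $a(s_-)=\tau$ and $a(s_+)=\frac\pi2-\tau$. Its slope $\lambda$ satisfies $0<2\lambda<\kappa$. For $s \in [s_-,s_+]$, let $G(s)$ be the minimum of $\mathcal{E}_{a(s)}$ among sets with position $s$. The function $G$ is lower semicontinuous.

By (\ref{good}), there is a function $\varphi$ on $[s_-,s_+]$ such that
\[\varphi'' = V\mass'-\mathcal{M}, \quad \varphi'(s_-) > c(E_-)+\lambda y_-, \quad \varphi'(s_+) < c(E_+)-\lambda y_+.\]
We deform $E_-$ and $E_+$ and use the first variation formula (\ref{first}). It shows that $G-\varphi$ takes smaller values just inside the interval than at either endpoint. Hence $G-\varphi$ attains its minimum at an interior point $s_*$.

Let $E$ be a minimizer for $s=s_*$. Let $\Sigma$ be the component of the minimal hypersurface bounding $E$ which contains its end. We write $\partial \Sigma = \partial_B \Sigma \cup \partial_W \Sigma$, where $\partial_W \Sigma$ may be empty. Let $\theta$ be the contact angle along both parts. On $\partial_W \Sigma$, we put
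\[w = \frac{N_1 \sin a + N_2 \cos a}{\sin \theta}, \qquad q = \frac{H_W - \langle \nabla^W \arccos \omega,\bar\nu \rangle}{\sin \theta},\]
where $a=a(s_*)$ and $\bar\nu$ is the unit normal to $\partial_W \Sigma$ in $W$ which points out of $E$. On $\partial_B \Sigma$, we put $q = H_B/\sin \theta$.

Since $(w \sin \theta)^2+\cos^2 \theta = N_1^2+N_2^2 \leq 1$, we have $0 \leq w \leq 1$. The function $\arccos \omega$ is the spherical distance from $N$ to a fixed point, so its gradient is bounded by $|dN|$. Therefore (C3) implies that, at each point of $\partial_W \Sigma$,
\begin{equation}
\label{alternative}
\text{either } q \geq 0, \quad \text{or } w=0 \text{ and } q>-\mu.
\end{equation}
We define
\[\mathcal{Q}(v) = \int_\Sigma \big( |\nabla v|^2 - (|h|^2+\Ric(\nu,\nu)) v^2 \big) + \int_{\partial \Sigma} (H_{\partial \Sigma}-q) \, v^2.\]
The pair $(s_*,E)$ minimizes $\mathcal{E}_{a(s)}(E)-\varphi(s)$. By Lemma \ref{variation},
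\begin{equation}
\label{stability}
\mathcal{Q}(v) + 2\lambda \int_{\partial_W \Sigma} wv \geq V\mass'-\mathcal{M}(s_*)
\end{equation}
for every smooth function $v$ with $v = \ep^{-1} \sin \theta$ on $\partial_B \Sigma$.

The minimizer of the left hand side of (\ref{stability}) may change sign, and so cannot serve as a warping function. We use a nonlinear boundary condition instead. This is where the factor $2$ is lost.

\begin{lemma}
\label{warping.function}
There is a smooth positive function $v$ on $\Sigma$ with $v = \ep^{-1} \sin \theta$ on $\partial_B \Sigma$ such that, in the notation of (\ref{warping}),
\[\hat R > -n(n-1) \text{ on } \Sigma, \qquad \hat H > -\max\{\mu,\kappa/v\} \text{ on } \partial_W \Sigma,\]
and
\begin{equation}
\label{flux}
\int_{\partial_B \Sigma} (\hat H-q) \, v^2 \geq V\mass'-\mathcal{M}(s_*)-\ep.
\end{equation}
Moreover, $\mathcal{L}v = \chi v$, where $\chi = \frac14 (R+n(n-1))$.
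\end{lemma}

\textbf{Proof.}
By (\ref{stability}), $\mathcal{Q}$ is nonnegative on functions which vanish on $\partial_B \Sigma$. Since $\chi>0$, the form $\mathcal{Q}(v)+\int \chi v^2$ is coercive on such functions. For $\varsigma>0$, we minimize
\[\mathcal{Q}(v) + \int_\Sigma \chi v^2 + 4\lambda \int_{\partial_W \Sigma} w \sqrt{v^2+\varsigma^2}\]
with the given values on $\partial_B \Sigma$. Replacing $v$ by $|v|$, we may assume that the minimizer is nonnegative. It is smooth, and solves $\mathcal{L}v=\chi v$ with
\begin{equation}
\label{robin}
\partial_\eta v + (H_{\partial \Sigma}-q) \, v = -\frac{2\lambda wv}{\sqrt{v^2+\varsigma^2}} \quad \text{on } \partial_W \Sigma.
\end{equation}
By the strong maximum principle and the Hopf lemma, $v>0$.

Formula (\ref{warping}) gives $\hat R \geq R-2\chi > -n(n-1)$. By (\ref{robin}), we have $\hat H \geq q-2\lambda w/v$ on $\partial_W \Sigma$. The bound for $\hat H$ follows from (\ref{alternative}) and $2\lambda<\kappa$. Finally, we multiply the equation by $v$ and integrate. This gives
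\begin{align*}
\int_{\partial_B \Sigma} (\hat H-q) \, v^2 &= \mathcal{Q}(v) + \int_\Sigma \chi v^2 + 2\lambda \int_{\partial_W \Sigma} \frac{wv^2}{\sqrt{v^2+\varsigma^2}} \\
&\geq \mathcal{Q}(v) + 2\lambda \int_{\partial_W \Sigma} wv - 2\lambda \varsigma \, |\partial_W \Sigma|.
\end{align*}
For small $\varsigma$, (\ref{flux}) follows from (\ref{stability}). This proves Lemma \ref{warping.function}. \\

\begin{lemma}
\label{pointwise}
We have $|\hat H-(n-1)| \leq C \ep^{n-3/2}$ on $\partial_B \Sigma$.
\end{lemma}

\textbf{Proof.}
By Lemma \ref{shape}, $\Sigma \cap \{z \leq z_2\}$ is a $(z_2,K_2)$-end, where $z_2$ and $K_2$ are independent of $\ep$. Its metric differs from the hyperbolic metric by $O(z^n)$, and $|h|^2+\Ric(\nu,\nu)-\chi = -(n-1)+O(z^n)$. Hence, for each fixed exponent $b$,
\[(\mathcal{L}-\chi) \, z^{b-1} = (b(b-n)+O(z^n)) \, z^{b-1}.\]
On $\partial_B \Sigma$, we have $H_{\partial \Sigma} = n-2+O(\ep^n)$ and $q = n-1+O(\ep^n)$. Moreover,
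\begin{equation}
\label{angle}
|\nabla^j (\sin \theta-1)|_\gamma \leq C \ep^{2n-2-j}, \quad 0 \leq j \leq 3.
\end{equation}

Fix a small number $z_3 \leq z_2/2$. The function $z^{n-3/2}$ is a positive strict supersolution on $\{\ep \leq z \leq z_3\}$, so the maximum principle holds there. We write $v=v'+v''$, where $v'$ and $v''$ solve the same equation as $v$, $v'$ vanishes on $\{z=z_3\}$, and $v''$ vanishes on $\{z=\ep\}$. The barriers $z^{-1}(1 \pm Cz^{n-1/2})$ and Schauder estimates give
\[\hat H = n-1+O(\ep^{n-1/2}) + v^{-1} \partial_\eta v''.\]
Let $\Theta$ be the maximum of $v$ on $\{z=z_3\}$. By the Harnack inequality, the minimum of $v$ on this set is at least $\Theta/C$. The maximum principle implies
\[C^{-1} \Theta \, (z^{n-1/2}-\ep^{n+1/2} z^{-1}) \leq v'' \leq C \Theta \, z^{n-3/2}.\]
Using the lower barrier, and a boundary gradient estimate for the upper bound, we obtain
\[C^{-1} \Theta \, \ep^{n+1/2} \leq -v^{-1} \partial_\eta v'' \leq C \Theta \, \ep^{n-1/2}\]
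on $\partial_B \Sigma$. By (\ref{flux}), we have $\hat H \geq n-1-C\ep^n$ at some point. This forces $\Theta \leq C/\ep$, which proves Lemma \ref{pointwise}. \\

We can now finish the proof of Proposition \ref{descent}. We equip $\Sigma$ with the induced metric and the functions $v_1,\hdots,v_k$ and $v_{k+1}=v$. This manifold is compact, connected, and orientable. By Lemma \ref{warping.function}, it satisfies (D1), and (D2) holds on $\partial_W \Sigma$. The metric over $\partial_B \Sigma$ is
\[\ep^{-2} (\gamma|_{T'} + \sin^2 \theta \, d\tau_{k+1}^2).\]
Since $2n-2>n$, (\ref{angle}) shows that it satisfies the assumption of Lemma \ref{completion} with $Q=0$. By (\ref{angle}) and Lemma \ref{pointwise}, the left hand side of (\ref{flux}) equals
\[\ep^{-n} \int_{T'} (\sin^2 \theta \, \hat H - \sin \theta \, H_B) = \ep^{-n} \int_{T'} (\hat H-(n-1)) - \mathcal{M}(s_*) + o(1).\]
Thus the mean value of $\ep^{-n}(\hat H-(n-1))$ is at least $\mass'-o(1)$. Lemma \ref{completion} now gives $(k+1,\Gamma',\kappa)$-datasets whose number $\mass$ is at least $\mass'-o(1)$. Since $\mass'<\mass$ was arbitrary, Proposition \ref{descent} follows.

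\section{Proof of Theorems \ref{main} and \ref{general}}

Let $(M,g)$ be as in Theorem \ref{general}, and let $\mass_0$ be the mean value of $-\frac n2 \tr_\gamma Q$. Let $M_\ep$ be the compact domain bounded by $\{r=1/\ep\}$. Its boundary metric satisfies the assumption of Lemma \ref{completion}, and its boundary mean curvature is
\[H = n-1-\frac n2 \, \ep^n \tr_\gamma Q + o(\ep^n).\]

We first make the scalar curvature inequality strict. Let $\phi$ solve $-\Delta \phi + n\phi = 1$ on $M_\ep$, with $\phi=0$ on the boundary. The scalar curvature of $(1+t\phi)^{4/(n-2)} g$ is at least $-n(n-1)+\frac{4(n-1)}{n-2} \, t-O(t^2)$. If $t>0$ is small enough depending on $\ep$, then this metric satisfies (D1), and $H$ changes by $o(\ep^n)$.

Fix $\kappa > 4\pi/\min_j L_j$. Lemma \ref{completion} gives $(0,\Gamma,\kappa)$-datasets with $\mass \geq \mass_0-o(1)$. We apply Proposition \ref{descent} $n-3$ times, passing from the lattice generated by $b_1,\hdots,b_j$ to the lattice generated by $b_1,\hdots,b_{j-1}$, for $j=n-1,\hdots,3$. This gives datasets with $m=3$ and lattice $\mathbb{Z}b_1+\mathbb{Z}b_2$, for which $\mass \geq \mass_0-o(1)$. By Proposition \ref{base},
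\[2\mass_0 \leq \max \Big\{ \frac{4\pi}{n\sigma},\frac{2\kappa}{n} \Big\}^n.\]
Letting $\kappa$ decrease to $4\pi/\min_j L_j$, we conclude that
\[2\mass_0 \leq \Big( \frac{4\pi}{n \min \{\sigma,\frac12 L_3,\hdots,\frac12 L_{n-1}\}} \Big)^n.\]
This is Theorem \ref{general}. If (\ref{ratio}) holds, the minimum equals $\sigma$, and we obtain Theorem \ref{main}.

\appendix

\section{The variation formulas}

We use the notation of Section 6. Let $E$ be a minimizer of $\mathcal{E}_{a(s_*)}$ with position $s_*$, where now $s_*$ is any point of $[s_-,s_+]$. Given a smooth function $v$ on $\Sigma$ with $v=\ep^{-1} \sin \theta$ on $\partial_B \Sigma$, there is a smooth family $E_s$ with position $s$ and $E_{s_*}=E$, in which only $\Sigma$ moves, with normal speed $v$ at $s=s_*$. We may assume that $\partial \Sigma$ moves perpendicular to itself inside $B$ and $W$.

\begin{lemma}
\label{variation}
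At $s=s_*$, we have
\begin{equation}
\label{first}
\frac{d}{ds} \mathcal{E}_{a(s)}(E_s) = c(E) + \lambda \cos a \int_{W \cap \partial E} N_2 - \lambda \sin a \int_{W \setminus \partial E} N_1
\end{equation}
and
\[\frac{d^2}{ds^2} \mathcal{E}_{a(s)}(E_s) \leq \mathcal{Q}(v) + 2\lambda \int_{\partial_W \Sigma} wv.\]
\end{lemma}

\textbf{Proof.}
For all $s$ near $s_*$, the first derivative is
\begin{align*}
&\int_\Sigma Hv + \ep^{-1} \int_{\partial_B \Sigma} \cos \theta + \int_{\partial_W \Sigma} (\cos \theta-\omega) \frac{v}{\sin \theta} \\
&\quad + \lambda \cos a \int_{W \cap \partial E_s} N_2 - \lambda \sin a \int_{W \setminus \partial E_s} N_1.
\end{align*}
At $s=s_*$, we have $H=0$, and $\cos \theta=\omega$ on $\partial_W \Sigma$. This gives (\ref{first}).

We differentiate again, using $\dot H = -\mathcal{L}v$. The contact angle of a minimal hypersurface with a fixed hypersurface $S$ varies according to
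\[-\dot\theta = \partial_\eta v + \Big( H_{\partial \Sigma} - \frac{H_S}{\sin \theta} \Big) v\]
(see \cite{Li} and \cite{Gromov}). The area element of $\partial_B \Sigma$ does not depend on $s$. Along $\partial_W \Sigma$, we have
\[-\dot\omega = \lambda w \sin \theta + \langle \nabla^W \arccos \omega,\bar\nu \rangle \, v.\]
So the first three terms contribute
\[-\int_\Sigma v \mathcal{L}v + \int_{\partial \Sigma} \big( v \, \partial_\eta v + (H_{\partial \Sigma}-q) v^2 \big) + \lambda \int_{\partial_W \Sigma} wv = \mathcal{Q}(v) + \lambda \int_{\partial_W \Sigma} wv.\]
The last two terms contribute
\[\lambda \int_{\partial_W \Sigma} wv - \lambda^2 \sin a \int_{W \cap \partial E} N_2 - \lambda^2 \cos a \int_{W \setminus \partial E} N_1.\]
Since $N_1,N_2 \geq 0$, Lemma \ref{variation} follows. \\

\section{Rounding a corner}

The following construction is in the spirit of \cite{Gromov}.

\begin{lemma}
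\label{rounding}
Suppose that a domain satisfies (D1), and that its boundary has two smooth faces $W'$ and $W''$ which meet along a compact submanifold $Z$ at an exterior angle $\vartheta \in (0,\pi)$. Suppose that $W'$ carries a map $N$ satisfying (C3), that $W''$ is minimal and carries a constant map $N'' \in S^2_+$, and that $\vartheta \geq \dist(N,N'')$ along $Z$. After an arbitrarily small change of the data near $Z$, the corner can be rounded off, and the map can be extended, so that (D1) and (C3) hold. The rounded strip can be chosen to have arbitrarily small area and to lie arbitrarily close to $Z$.
\end{lemma}

\textbf{Proof.}
Let $d'$ and $d''$ be the signed distances from the two faces, positive inside. Along $Z$, the outward normal derivative of $d'+d''$ on either face is $-1-\cos \vartheta<0$. We multiply $g$ by $e^{2t\zeta(d'+d'')}$ near $Z$, where $t>0$ is small and $\zeta$ is a non-increasing function with $\zeta'(0)<0$ which vanishes outside a small interval. This preserves (D1) and (C3). Near $Z$, it gives $H>0$ on $W''$, and it makes the inequality $H \geq |dN|$ strict wherever it held on $W'$. All conditions near $Z$ are now open. By a further small perturbation of $g_X$, we arrange that $\vartheta > \dist(N,N'')$ along $Z$.

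We use $(d',d'')$ and a point of $Z$ as coordinates. Choose a smooth convex curve in the positive quadrant of the $(d',d'')$-plane which agrees with the axes away from the origin and is strictly convex in between. Scaling it by a small factor $r$ defines the rounded strip. Let $\iota \in [0,1]$ be the fraction of the angle $\vartheta$ through which this curve has turned, starting from $W'$, and let $\varkappa \geq 0$ be its curvature. Both are measured with the metric frozen at the base point in $Z$. The mean curvature of the strip is $(1+O(r)) \varkappa+H_0$, where $H_0$ is bounded. Moreover, $H_0$ differs from the mean curvature of $W'$ by $O(\iota+r)$, and from that of $W''$ by $O(1-\iota+r)$.

Fix a small number $\iota_0$. Choose a function $\chi: [0,1] \to [0,1]$ with $\chi=0$ on $[0,2\iota_0]$, $\chi=1$ on $[1-2\iota_0,1]$, and $0 \leq \chi' \leq 1+5\iota_0$. We extend $N$ off $W'$ by nearest point projection. On the strip, we define the new map to be the point at the fraction $\chi(\iota)$ of the geodesic from $N$ to $N''$. It takes values in $S^2_+$, since this set is convex.

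Where $\iota \leq \iota_0$ or $\iota \geq 1-\iota_0$, condition (C3) follows from the strict inequalities on the faces, provided $\iota_0$ and $r$ are small. On the rest of the strip, $\varkappa \geq c/r$. Since $\vartheta>\dist(N,N'')$, the differential of the new map is bounded there by $(1-c) \varkappa+C$. Here $c>0$ and $C$ are independent of $r$. Hence $H \geq |dN|$ for small $r$. This proves Lemma \ref{rounding}.

\end{document}
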